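\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arcosh}{arcosh}

\title{The excitation spectrum of Lee--Yang Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

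\begin{document}

\begin{abstract}
In this paper we bound all excitation energies of quantum spin systems of Suzuki--Fisher type in a magnetic field. The class contains the quantum Ising and XY ferromagnets and the bipartite Heisenberg antiferromagnet, on arbitrary graphs. It was recently shown that the lowest excitation energy is at least that of free spins in the same field. We prove that the $k$-th excitation energy is a nondecreasing function of the interaction strength for every $k$, and so is at least the $k$-th excitation energy of free spins. This establishes Hastings' density of states assumption for the whole class, with optimal constants. The main tool is a Harnack inequality for individual eigenvalues, valid for any holomorphic family of Hamiltonians whose partition function has no zeros. We also obtain an averaged version for transfer operators, which covers the classical Ising model at every temperature above the critical one.
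\end{abstract}

\maketitle

\section{Introduction}

A spectral gap says nothing about the number of states that lie just above it. For a system of $n$ spins whose excitations behave like particles, one expects about $n^m/m!$ states below $m$ times the gap. Hastings \cite{Hastings} introduced a bound of this form as an assumption, under which the ground state is approximated by Gibbs states at inverse temperature of order $\log n$. Assumptions of the same kind are used for the area law in \cite{Masanes} and for the tensor network approximation of ground states in \cite{MSVC}. They are hard to verify, since an excitation energy is a difference of two eigenvalues which are both of order $n$. The estimates on the whole spectrum that we know of need either an exact solution or a small parameter, as in \cite{BHM}.

We consider this problem for the Hamiltonians covered by the quantum Lee--Yang theorem of Asano \cite{Asano} and Suzuki and Fisher \cite{SF}. The bottom of their spectrum is now well understood. Uniqueness of the ground state in a positive field is proved in \cite{WBGL}. Rayudu and Takahashi \cite{RT} found a gap proportional to the field, and Bravyi, Gosset, Liu and Wong \cite{BGLW} showed that the gap is at least that of free spins. Further gap estimates and characterisations of the class are given in \cite{Wei} and \cite{Hofgard}, and fermions are treated in \cite{RMZT}. To our knowledge, the spectral estimates in these papers concern only the two lowest eigenvalues, and they leave open whether the comparison with free spins holds higher up.

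We show that it holds for every eigenvalue. In fact each excitation energy is monotone in the interaction strength, also within each symmetry sector. There is no smallness condition and no condition on the graph. We also prove that the magnetisation profile of any eigenstate differs from that of the ground state by at most the excitation energy, in an $\ell^1$ norm weighted by the field.

The proof makes the field complex. Absence of zeros implies that the ground state energy continues holomorphically and remains the eigenvalue of least real part. Combining this with subharmonicity to obtain a gap is an idea of Penrose and Lebowitz \cite{PL}. By itself it controls only the sum of the lowest $k$ excitation energies. To reach the individual ones, we use in addition that all eigenvalues are real when the field is real. The maximum principle in a quadrant then fixes the sign of the imaginary part of every excitation energy divided by the field, regardless of level crossings. Signs of imaginary parts of eigenvalues have long been used for the anharmonic oscillator \cite{LMSW}, where they come from the numerical range and no subtraction of the ground state energy is involved. Our conclusion resembles E.~Milman's comparison of strongly log-concave measures with Gaussian ones \cite{Milman}, although the methods are unrelated.

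The results are stated in Section 3. We prove the general Harnack inequality in Sections 4 and 5 and apply it to spin systems in Section 6. Transfer operators are treated in Section 7. For these we only obtain a bound on products of eigenvalues, but it extends to the classical Ising model in zero field. Appendix A contains a proof of the form of the Lee--Yang theorem that we need.

\section{Notation and definitions}

All Hilbert spaces are finite dimensional, and eigenvalues are counted with algebraic multiplicity. We write $r(M)$ for the spectral radius of a matrix $M$ and $\CC_+=\{z\in\CC\mid \re z>0\}$. The eigenvalues of a selfadjoint matrix $H$ are denoted by $E_0(H)\leq E_1(H)\leq\cdots$. If $\cV$ is a subspace which is invariant under $H$, we define the excitation energies
\begin{equation*}
\eps_k(H,\cV)=E_k(H|_{\cV})-E_0(H),\qquad 0\leq k<\dim\cV .
\end{equation*}
They are always measured from the bottom of the full spectrum. We write $\eps_k(H)$ when $\cV$ is the whole space.

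Let $\cH_n=(\CC^2)^{\otimes n}$, with basis $|x\rangle$, $x\in\{0,1\}^n$. The Pauli matrices at site $i$ are $X_i,Y_i,Z_i$, where $Z_i|x\rangle=(-1)^{x_i}|x\rangle$. For $h\in\CC^n$ we put
\begin{equation*}
N_h=\sum_{i=1}^n h_i(1-Z_i).
\end{equation*}
If $h\in[0,\infty)^n$ we let $\mu_k(h)=E_k(N_h)$. Thus $0=\mu_0(h)\leq\mu_1(h)\leq\cdots$ are the numbers $2\sum_{i\in A}h_i$, $A\subset\{1,\dots,n\}$, in increasing order.

To an operator $T$ on $\cH_n$ we associate the polynomial
\begin{equation*}
p_T(z,w)=\sum_{x,y\in\{0,1\}^n}\langle x|T|y\rangle\prod_{i=1}^n z_i^{x_i}w_i^{y_i}.
\end{equation*}
We write $T\in\cL$ if $p_T$ has no zero in the open unit polydisc, and $T\in\cL^\circ$ if it has no zero in the closed one.

We use the following standard results. For parts (1) and (2) see \cite[Sections 6.4 and 2.3]{Ransford}, and for part (3) see \cite[Chapter II]{Kato}.

\begin{lem}\label{Lem:Standard}
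Let $U\subset\CC$ be a domain and $M$ a holomorphic matrix valued function on $U$.
\begin{enumerate}
\item[\textup{(1)}] \textup{(Vesentini)} The function $\log r(M(z))$ is subharmonic or identically $-\infty$.
\item[\textup{(2)}] \textup{(Phragm\'en--Lindel\"of)} Assume $U\neq\CC$. If $v$ is subharmonic and bounded above on $U$, and $\limsup v\leq0$ at every finite boundary point of $U$, then $v\leq0$.
\item[\textup{(3)}] \textup{(Rellich)} Assume $M(z)$ is selfadjoint for real $z$ and let $x\in U\cap\RR$. In a complex neighbourhood of $x$ the eigenvalues of $M(z)$ are given by holomorphic functions $a_j(z)$, which are real for real $z$. If $P$ is the spectral projection of $M(x)$ for an eigenvalue $a$, then the numbers $a_j'(x)$ with $a_j(x)=a$ are the eigenvalues of $PM'(x)P$ on the range of $P$.
\end{enumerate}
\end{lem}

\section{The Suzuki--Fisher model}

The interaction is an operator on $\cH_n$ of the form
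\begin{align*}
K={}&-\sum_{i<j}\left(J^{z}_{ij}Z_iZ_j+J^{xx}_{ij}X_iX_j+J^{xy}_{ij}X_iY_j+J^{yx}_{ij}Y_iX_j+J^{yy}_{ij}Y_iY_j\right)\\
&-\sum_{i}\left(\gamma^x_iX_i+\gamma^y_iY_i\right)
\end{align*}
with real coefficients. For an interaction strength $\lambda\geq0$ and a field $h\in[0,\infty)^n$ the Hamiltonian is
\begin{equation*}
H_{\lambda,h}=\lambda K+N_h .
\end{equation*}
Note that $\lambda$ also multiplies the transverse fields. Our first hypothesis is the Suzuki--Fisher condition. The second one isolates the property on which the proofs rest.

\begin{hyp}\label{Hyp1}
We say $K$ satisfies Hypothesis \ref{Hyp1} if, for all $i<j$, the operator norm of the real $2\times2$ matrix $(J^{ab}_{ij})_{a,b\in\{x,y\}}$ is at most $J^z_{ij}$.
\end{hyp}

\begin{hyp}\label{Hyp2}
Let $H$ be a holomorphic matrix valued function on $\CC_+$. We say $H$ satisfies Hypothesis \ref{Hyp2} if $H(x)$ is selfadjoint for $x>0$ and there is $\beta_0>0$ such that $\Tr e^{-\beta H(z)}\neq0$ for all $z\in\CC_+$ and $\beta\geq\beta_0$.
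\end{hyp}

\begin{ex}
The following models satisfy Hypothesis \ref{Hyp1} on any graph with nonnegative edge weights.
\begin{enumerate}
\item The Ising ferromagnet with arbitrary transverse fields.
\item The XY ferromagnet with the field in the easy plane, that is $J^z_{ij}=J^{xx}_{ij}$ with the other couplings zero. This describes hard-core bosons with a source term, in an arbitrary potential $\gamma^y$.
\item The Heisenberg antiferromagnet in a staggered field, if the graph is bipartite. One conjugates by the product of the $X_i$ over one sublattice.
\end{enumerate}
\end{ex}

\noindent Our main result is the following.

\begin{thm}\label{Thm:Main}
Assume $K$ satisfies Hypothesis \ref{Hyp1} and let $h\in[0,\infty)^n$.
\begin{enumerate}
\item[\textup{(1)}] For every $k$ the function $\lambda\mapsto\eps_k(H_{\lambda,h})$ is nondecreasing on $[0,\infty)$. In particular,
\begin{equation}\label{eq:Main}
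\eps_k(H_{\lambda,h})\geq\mu_k(h)\qquad\text{for all }\lambda\geq0\text{ and }0\leq k<2^n .
\end{equation}
\item[\textup{(2)}] Let $\cV$ be invariant under $K$ and $N_h$. Then $\lambda\mapsto\eps_k(H_{\lambda,h},\cV)$ is nondecreasing and bounded below by $E_k(N_h|_{\cV})$. If all $h_i>0$ and $|0\cdots0\rangle\in\cV$, then the ground state of $H_{\lambda,h}$ belongs to $\cV$.
\end{enumerate}
\end{thm}

The case $k=1$ of \eqref{eq:Main} is the gap bound of \cite{BGLW}. Equality holds for all $k$ at $\lambda=0$. Some hypothesis is needed: for $K=Z_1Z_2$ and $h=(1,1)$ the gap closes at $\lambda=1$.

We mention two uses of part (2), with all $h_i>0$. If there are no transverse fields, then the parity $\prod_iZ_i$ is conserved. The ground state is even, and the gap within the even sector is at least $4\min_ih_i$. Secondly, a spin $s_i$ is the restriction of $2s_i$ spins $\frac12$ to their symmetric subspace. Therefore \eqref{eq:Main} holds for arbitrary spins, with the spectrum of the corresponding free spins on the right hand side.

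\begin{cor}\label{Cor:DOS}
Assume $K$ satisfies Hypothesis \ref{Hyp1}, $\lambda\geq0$ and $h_i\geq h_*>0$ for all $i$. For every integer $0\leq m\leq n$,
\begin{equation*}
\#\{k\mid \eps_k(H_{\lambda,h})<2(m+1)h_*\}\leq\sum_{j=0}^m\binom nj\leq\frac{(2n)^m}{m!}.
\end{equation*}
For every $\beta>0$, the weight of the ground state in the Gibbs state is nondecreasing in $\lambda$, and it is at least $\prod_i(1+e^{-2\beta h_i})^{-1}\geq1-ne^{-2\beta h_*}$.
\end{cor}

\noindent The next result describes the dependence on the individual fields.

\begin{thm}\label{Thm:Fields}
Assume $K$ satisfies Hypothesis \ref{Hyp1}. Let $\lambda\geq0$ and $h,h'\in(0,\infty)^n$.
\begin{enumerate}
\item[\textup{(1)}] If $\rho^{-1}\leq h_i'/h_i\leq\rho$ for all $i$, then $\eps_k(H_{\lambda,h'})\leq\rho\,\eps_k(H_{\lambda,h})$ for all $k$.
\item[\textup{(2)}] Let $\Omega$ be the normalised ground state of $H_{\lambda,h}$ and $\psi$ any normalised eigenvector, with eigenvalue $E$. Then
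\begin{equation*}
\sum_{i=1}^nh_i\,\bigl|\langle\psi,Z_i\psi\rangle-\langle\Omega,Z_i\Omega\rangle\bigr|\leq E-E_0(H_{\lambda,h}).
\end{equation*}
\end{enumerate}
\end{thm}

\noindent Both theorems are consequences of the following general statement. Its constants do not depend on the dimension or on the norm of $H$.

\begin{thm}[Harnack inequality]\label{Thm:Harnack}
Assume $H$ satisfies Hypothesis \ref{Hyp2}. Then $\cE(x)=E_0(H(x))$ is real analytic on $(0,\infty)$ and the following holds:
\begin{enumerate}
\item[\textup{(1)}] If $\cV$ is invariant under every $H(z)$, then for all $k$ and $0<x\leq y$,
\begin{equation*}
\frac xy\,\eps_k(H(x),\cV)\leq\eps_k(H(y),\cV)\leq\frac yx\,\eps_k(H(x),\cV).
\end{equation*}
\item[\textup{(2)}] If $x>0$ and $\psi$ is a normalised eigenvector of $H(x)$ with eigenvalue $E$, then
\begin{equation*}
x\,\bigl|\langle\psi,H'(x)\psi\rangle-\cE'(x)\bigr|\leq E-\cE(x).
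\end{equation*}
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor:Path}
Let $H_0$ and $V$ be selfadjoint matrices and $\delta,\beta_0>0$. Assume $\Tr e^{-\beta(H_0+sV)}\neq0$ whenever $\beta\geq\beta_0$ and $s\in\CC$ has distance less than $\delta$ from $[0,1]$. Then for all $k$,
\begin{equation*}
e^{-2/\delta}\eps_k(H_0)\leq\eps_k(H_0+V)\leq e^{2/\delta}\eps_k(H_0).
\end{equation*}
\end{cor}

So the counting bound in Corollary \ref{Cor:DOS} holds, with $h_*$ replaced by $e^{-2/\delta}h_*$, for any spin system joined to free spins by such a path.

Finally we consider transfer operators. Let $d\geq2$, and let $J_c$ be the critical coupling of the nearest neighbour Ising model on $\ZZ^d$. For $J>0$ and a finite nonempty set $\Gamma\subset\ZZ^d$, let
\begin{equation*}
Z_\Gamma(b)=\sum_{\sigma\in\{\pm1\}^\Gamma}\exp\Bigl(J\sum_{\langle ij\rangle\subset\Gamma}\sigma_i\sigma_j+b\sum_{i\in\Gamma}\sigma_i\Bigr).
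\end{equation*}
Let $\alpha(J)$ be the infimum of $|b|$ over all zeros of all $Z_\Gamma$. Two adjacent sites give $\alpha(J)<\pi/2$. We use the known fact that $\alpha(J)>0$ for $J<J_c$, see \cite{JN} and \cite{Ott}. For a cross section $\Lambda\subset\ZZ^{d-1}$ with $n$ sites, the transfer matrix is
\begin{equation*}
T_b(\sigma,\sigma')=v_b(\sigma)e^{J\sum_i\sigma_i\sigma_i'}v_b(\sigma'),\qquad v_b(\sigma)=\exp\Bigl(\frac J2\sum_{\langle ij\rangle\subset\Lambda}\sigma_i\sigma_j+\frac b2\sum_{i\in\Lambda}\sigma_i\Bigr).
\end{equation*}
It acts on $\cH_n$ through $\sigma_i=(-1)^{x_i}$.

\begin{thm}\label{Thm:Transfer}
Let $T$ be an operator on $\cH_n$ with eigenvalues $|\tau_0|\geq|\tau_1|\geq\cdots$. The inequality
\begin{equation}\label{eq:Transfer}
\prod_{j=1}^k\Bigl|\frac{\tau_j}{\tau_0}\Bigr|\leq\exp\Bigl(-\sum_{j=1}^k\mu_j(h)\Bigr),\qquad 1\leq k<2^n,
\end{equation}
holds in each of the following cases.
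\begin{enumerate}
\item[\textup{(1)}] $h\in(0,\infty)^n$, and $p_T(z,w)\neq0$ whenever $|z_i|,|w_i|<e^{h_i}$ for all $i$.
\item[\textup{(2)}] $T=T_b$ with $0<J<J_c$ and $b\in\RR$, and $h_i=\arcosh(\cosh b/\cos\alpha(J))$ for all $i$.
\end{enumerate}
In both cases $\sum_j|\tau_j/\tau_0|^m\leq\prod_i(1+e^{-2mh_i})$ for all $m>0$.
\end{thm}

For $k=1$, constant $h$ and $T\geq0$, part (1) is \cite[Theorem 2]{BGLW}. In part (2) the numbers $h_i$ are positive also at $b=0$, and they do not depend on $\Lambda$.

Inequality \eqref{eq:Transfer} does not hold factor by factor. Take $n=2$, $h=(t,t)$ and $T=e^{-N_h/2}Se^{-N_h/2}$, where
\begin{equation*}
S=|00\rangle\langle00|+\tfrac13\bigl(|10\rangle\langle01|+|11\rangle\langle10|+|01\rangle\langle11|\bigr)\in\cL .
\end{equation*}
Then $|\tau_3/\tau_0|=\frac13e^{-8t/3}$, which exceeds $e^{-\mu_3(h)}=e^{-4t}$ for large $t$. We do not know whether a bound on each factor holds when $T\geq0$.

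\section{Lemmas for the Harnack inequality}

The first two lemmas turn absence of zeros into information on the spectrum. This step is classical, compare \cite{LY} and \cite{PL}.

\begin{lem}\label{Lem:Limit}
\begin{enumerate}
\item[\textup{(1)}] Every matrix $M$ satisfies $\limsup_{m\to\infty}|\Tr M^m|^{1/m}=r(M)$.
\item[\textup{(2)}] Let $F_m$ be holomorphic functions without zeros on a domain $U$. Assume the functions $u_m=m^{-1}\log|F_m|$ are locally uniformly bounded above, and converge to a finite limit on a nonempty open subset of $U$. Then $u_m$ converges on all of $U$ to a harmonic function.
\end{enumerate}
\end{lem}
\begin{proof}
If $\tau_j$ are the eigenvalues of $M$, then $\sum_{m\geq0}t^m\Tr M^m=\sum_j(1-t\tau_j)^{-1}$ for small $t$. The right hand side has a pole at $1/\tau_j$ for each $\tau_j\neq0$ and no other singularities. So the radius of convergence is $1/r(M)$, which proves (1).

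The functions $u_m$ are harmonic. By Harnack's compactness theorem, every subsequence has a further subsequence which converges locally uniformly to a harmonic function. Any two such limits agree on an open set and hence on $U$. This proves (2).
\end{proof}

\begin{lem}\label{Lem:Dominant}
Assume $H$ satisfies Hypothesis \ref{Hyp2}. There is a holomorphic function $\cE$ on $\CC_+$ such that $\cE(x)=E_0(H(x))$ for $x>0$ and
\begin{equation}\label{eq:Dominant}
\re\cE(z)=\min\{\re a\mid a\in\spec H(z)\},\qquad z\in\CC_+ .
\end{equation}
\end{lem}
\begin{proof}
Two of the eigenvalue functions in Lemma \ref{Lem:Standard} part (3) either coincide or agree only at isolated points. We may therefore pick $x_0>0$ at which distinct eigenvalue functions take distinct values. Let $a_0$ be the lowest one. In a small disc around $x_0$ its real part is strictly less than that of the others.

Put $F_m(z)=\Tr e^{-m\beta_0H(z)}$. On this disc $m^{-1}\log|F_m|$ converges to $-\beta_0\re a_0$. By Lemma \ref{Lem:Limit} the sequence converges on $\CC_+$ to a harmonic function, and the limit is $\log r(e^{-\beta_0H(z)})$. So the right hand side of \eqref{eq:Dominant} is harmonic.

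Since $\CC_+$ is simply connected, this function is the real part of a holomorphic function $\cE$, which we normalise by $\cE(x_0)=a_0(x_0)$. Then $\cE=a_0$ near $x_0$. Thus $\cE$ is real on an interval and hence on $(0,\infty)$, where \eqref{eq:Dominant} gives $\cE(x)=E_0(H(x))$.
\end{proof}

\noindent The next lemma is the central step.

\begin{lem}\label{Lem:Sector}
Let $A$ be a holomorphic matrix valued function on $\CC_+$. Assume the eigenvalues of $A(z)$ have nonnegative real part for all $z\in\CC_+$ and are real for $z>0$. If $z\in\CC_+$, $\im z>0$ and $a\in\spec A(z)$, then
\begin{equation*}
\im(a/z)\leq0\leq\im(az).
\end{equation*}
\end{lem}
\begin{proof}
Let $\delta\in(0,1)$. The map $w\mapsto(w+\delta)/(1+\delta w)$ sends $\{\re w\geq0\}$ into the closed disc with diameter $[\delta,1/\delta]$, which is a compact subset of $\CC_+$. It also sends positive numbers to positive numbers. Hence
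\begin{equation*}
B(w)=A\Bigl(\frac{w+\delta}{1+\delta w}\Bigr)
\end{equation*}
is continuous on $\{\re w\geq0\}$ and bounded in norm by some constant $C$. Let $Q=\{\re w>0,\ \im w>0\}$, and define on $\overline Q\setminus\{0\}$ the continuous function
\begin{equation*}
v(w)=\max_{a\in\spec B(w)}\im(a/w)=\log r\bigl(e^{-iB(w)/w}\bigr).
\end{equation*}
It is subharmonic in $Q$ by Lemma \ref{Lem:Standard} part (1), and $|v(w)|\leq C/|w|$.

For $w>0$ all eigenvalues of $B(w)$ are real, so $v(w)=0$. For $w=iy$ with $y>0$ we have $\im(a/w)=-(\re a)/y\leq0$, so $v(w)\leq0$. To deal with the corner we use the harmonic function
\begin{equation*}
f(w)=|w|^{-3/2}\cos\Bigl(\frac32\Bigl(\arg w-\frac\pi4\Bigr)\Bigr)\geq\cos(3\pi/8)\,|w|^{-3/2}>0 .
\end{equation*}
For $\eta>0$ the function $v-\eta f$ tends to $-\infty$ at $0$. It is bounded above on $Q$ and nonpositive on both boundary rays. Lemma \ref{Lem:Standard} part (2) gives $v\leq\eta f$, and so $v\leq0$ on $Q$. Letting $\delta\to0$ and using continuity of the spectrum, we obtain the first inequality.

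The function $\widetilde A(w)=A(1/\overline w)^*$ satisfies the same assumptions as $A$. If $z\in Q$ and $a\in\spec A(z)$, then $w=1/\overline z\in Q$ and $\overline a\in\spec\widetilde A(w)$. The first inequality gives $0\geq\im(\overline a/w)=-\im(az)$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Harnack} and Corollary \ref{Cor:Path}}

\begin{proof}[Proof of Theorem \ref{Thm:Harnack}]
Let $\cE$ be the function from Lemma \ref{Lem:Dominant} and put
\begin{equation*}
A(z)=(H(z)-\cE(z))|_{\cV}.
\end{equation*}
This matrix is selfadjoint for $z>0$, and by \eqref{eq:Dominant} it satisfies the assumptions of Lemma \ref{Lem:Sector}.

Let $a_j$ be the holomorphic eigenvalue functions of $A$ near a point of $(0,\infty)$. If $g$ is holomorphic and real on the real axis, then $\im g(x+iy)=yg'(x)+O(y^2)$. We apply this to $g(z)=a_j(z)/z$ and to $g(z)=za_j(z)$. Lemma \ref{Lem:Sector} yields
\begin{equation}\label{eq:Derivative}
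\frac{d}{dx}\frac{a_j(x)}{x}\leq0\leq\frac{d}{dx}\bigl(xa_j(x)\bigr),\qquad\text{that is,}\qquad x|a_j'(x)|\leq a_j(x).
\end{equation}
The numbers $\eps_k(H(x),\cV)$ are the $a_j(x)$ in increasing order. Ordering a finite family of nonincreasing functions pointwise gives nonincreasing functions, and likewise for nondecreasing ones. So $x^{-1}\eps_k(H(x),\cV)$ is nonincreasing and $x\,\eps_k(H(x),\cV)$ is nondecreasing near every point, and therefore on $(0,\infty)$. This proves part (1).

For part (2) let $\cV$ be the whole space, and let $P$ project onto the eigenspace of $H(x)$ for the eigenvalue $E$. By \eqref{eq:Derivative} and Lemma \ref{Lem:Standard} part (3), the selfadjoint matrix $xPA'(x)P$ has norm at most $E-\cE(x)$. Taking its expectation in $\psi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Path}]
Let $s\in[0,1]$. The family
\begin{equation*}
H(z)=H_0+\Bigl(s+\delta\,\frac{z-1}{z+1}\Bigr)V
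\end{equation*}
satisfies Hypothesis \ref{Hyp2}. For $0<t<\delta$ we apply Theorem \ref{Thm:Harnack} part (1) with $x=1$ and $y=(\delta+t)/(\delta-t)$ and find
\begin{equation*}
y^{-1}\eps_k(H_0+sV)\leq\eps_k(H_0+(s+t)V)\leq y\,\eps_k(H_0+sV).
\end{equation*}
Take $t=1/p$ and use this $p$ times. The result follows since $y^p\to e^{2/\delta}$ as $p\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{Thm:Main} and \ref{Thm:Fields}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Proposition \ref{Prop:LY}, the family $H(z)=K+zN_h$ satisfies Hypothesis \ref{Hyp2}. Let $\cV$ be invariant under $K$ and $N_h$. For $\lambda>0$ and $x=1/\lambda$ we have $H_{\lambda,h}=x^{-1}H(x)$, so
\begin{equation*}
\eps_k(H_{\lambda,h},\cV)=x^{-1}\eps_k(H(x),\cV).
\end{equation*}
By Theorem \ref{Thm:Harnack} this is nonincreasing in $x$ and hence nondecreasing in $\lambda$. It is continuous at $\lambda=0$, where it equals $E_k(N_h|_{\cV})$ because $E_0(N_h)=0$. This proves the first statement in part (2), and part (1) is the case $\cV=\cH_n$.

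Assume now that all $h_i>0$ and $|0\cdots0\rangle\in\cV$. If $\cV^\perp\neq\{0\}$, then it is an invariant subspace on which $N_h\geq2\min_ih_i$. Hence $\eps_0(H_{\lambda,h},\cV^\perp)>0$, and the ground state lies in $\cV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:DOS}]
If $2\sum_{i\in A}h_i<2(m+1)h_*$, then $|A|\leq m$. So \eqref{eq:Main} gives the first inequality. The second follows from $\sum_{j\leq m}\binom nj\leq\binom{n+m}{m}\leq(n+m)^m/m!$.

The weight of the ground state is the inverse of $\sum_ke^{-\beta\eps_k(H_{\lambda,h})}$. Each term of this sum is nonincreasing in $\lambda$, and at $\lambda=0$ the sum equals $\prod_i(1+e^{-2\beta h_i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fields}]
Let $s\in[-1,1]^n$. The principal power $z^{s_i}$ maps $\CC_+$ into $\CC_+$. By Proposition \ref{Prop:LY}, the family
\begin{equation*}
H(z)=\lambda K+\sum_{i=1}^nh_iz^{s_i}(1-Z_i)
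\end{equation*}
therefore satisfies Hypothesis \ref{Hyp2}, and $H(1)=H_{\lambda,h}$.

For part (1) we may assume $\rho>1$. Choose $s_i=\log(h_i'/h_i)/\log\rho$. Then $H(\rho)=H_{\lambda,h'}$, and the claim is Theorem \ref{Thm:Harnack} part (1).

For part (2) we apply Theorem \ref{Thm:Harnack} part (2) at $x=1$. Applied to $\Omega$ it gives $\cE'(1)=\langle\Omega,H'(1)\Omega\rangle$. Applied to $\psi$ it then gives
\begin{equation*}
\Bigl|\sum_{i=1}^ns_ih_i\bigl(\langle\psi,Z_i\psi\rangle-\langle\Omega,Z_i\Omega\rangle\bigr)\Bigr|\leq E-E_0(H_{\lambda,h}).
\end{equation*}
It remains to choose $s_i=\pm1$ so that every term is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{Thm:Transfer}}

Let $h\in(0,\infty)^n$, and let $S$ be an operator on $\cH_n$ with $c:=p_S(0,0)\neq0$. Fix $k$ and define
\begin{equation*}
T(\zeta)=e^{-\zeta N_h/2}Se^{-\zeta N_h/2},\qquad \nu=\sum_{j=1}^k\mu_j(h).
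\end{equation*}
Whenever $r(T(\zeta))>0$ we put
\begin{equation*}
q(\zeta)=\log r\bigl(\wedge^{k+1}T(\zeta)\bigr)-(k+1)\log r(T(\zeta)).
\end{equation*}
Then $e^{q(\zeta)}$ is the left hand side of \eqref{eq:Transfer} for the operator $T(\zeta)$. In particular $q\leq0$. By Lemma \ref{Lem:Standard} part (1), $q$ is subharmonic or identically $-\infty$ on any domain where $\log r(T(\zeta))$ is harmonic. In the second case there is nothing to prove.

\begin{lem}\label{Lem:Infinity}
There are constants $x_0$ and $C$ such that $q(\zeta)\leq C-\nu\re\zeta$ for $\re\zeta\geq x_0$. If $S\in\cL$, then $\log r(T(\zeta))$ is harmonic on $\CC_+$.
\end{lem}
\begin{proof}
As $\re\zeta\to\infty$, the operator $T(\zeta)$ converges to $c\,|0\cdots0\rangle\langle0\cdots0|$, uniformly in $\im\zeta$. So for $\re\zeta\geq x_0$ one eigenvalue has modulus at least $|c|/2$, while all others have modulus at most $|c|/4$. Since $\|\wedge^{k+1}e^{-\zeta N_h/2}\|=e^{-\nu\re\zeta/2}$, we also have
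\begin{equation*}
\|\wedge^{k+1}T(\zeta)\|\leq\|S\|^{k+1}e^{-\nu\re\zeta}.
\end{equation*}
This proves the bound on $q$.

If $S\in\cL$, then $F_m(\zeta)=\Tr T(\zeta)^m$ has no zeros in $\CC_+$ by Lemma \ref{Lem:Asano}. For $\re\zeta>x_0$ the sequence $m^{-1}\log|F_m|$ converges to a finite limit. The second claim now follows from Lemma \ref{Lem:Limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Transfer}]
We begin with part (1). The assumption says that $S=e^{N_h/2}Te^{N_h/2}$ belongs to $\cL$, and we have $T=T(1)$. By Lemma \ref{Lem:Infinity}, the function $q(\zeta)+\nu\re\zeta$ is subharmonic and bounded above on $\CC_+$. As $q\leq0$, its upper limit at the imaginary axis is nonpositive. Lemma \ref{Lem:Standard} part (2) gives $q(1)\leq-\nu$, which is \eqref{eq:Transfer}.

For part (2) we use the notation above with $S=T_0$ and $h=(1,\dots,1)$. Then $T_\zeta=e^{n\zeta}T(\zeta)$, and the scalar factor does not affect $q$. The polynomial $p_{T_0}$ is the partition function of a ferromagnet on two layers, so $T_0\in\cL$ by the classical Lee--Yang theorem \cite{LY}. Furthermore, $T_{-\zeta}$ is conjugate to $T_\zeta$ by the spin flip. So $\log r(T_\zeta)$ is harmonic for $\re\zeta\neq0$, and $q(\zeta)\leq C-\nu|\re\zeta|$ for $|\re\zeta|\geq x_0$.

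Write $\alpha=\alpha(J)$ and consider the domain
\begin{equation*}
D=\CC\setminus\{iy\mid \operatorname{dist}(y,\pi\ZZ)\geq\alpha\}=\{\zeta\mid\cosh\zeta\notin[-\cos\alpha,\cos\alpha]\}.
\end{equation*}
The zeros of each $Z_\Gamma$ are imaginary and $i\pi$-periodic. Hence
\begin{equation*}
F_m(\zeta)=Z_{\Lambda\times\{0,\dots,m\}}(\zeta)=\sum_{\sigma,\sigma'}v_\zeta(\sigma)T_\zeta^m(\sigma,\sigma')v_\zeta(\sigma')
\end{equation*}
has no zeros in $D$. By the Perron--Frobenius theorem, $T_0$ has a simple dominant eigenvalue, and its eigenvector is not orthogonal to $v_0$. So $m^{-1}\log|F_m|$ converges to $\log r(T_\zeta)$ near $\zeta=0$. By Lemma \ref{Lem:Limit} it converges on $D$ to a harmonic function $u$. The identity $r(T_\zeta)=e^{u(\zeta)}$ extends from a neighbourhood of $0$ to both open half planes by harmonicity, and then to $D$ by continuity. Thus $q$ is subharmonic on $D$.

Let $G(\xi)=\log|\xi+\sqrt{\xi^2-1}|\geq0$ be the Green function of $\CC\setminus[-1,1]$ with pole at infinity, and put $g(\zeta)=G(\cosh\zeta/\cos\alpha)$. Then $g$ is continuous on $\CC$, harmonic on $D$ and zero on $\partial D$. Moreover $g(\zeta)-|\re\zeta|$ is bounded above. It follows that $q+\nu g$ satisfies the assumptions of Lemma \ref{Lem:Standard} part (2) on $D$. For real $b$ we conclude that
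\begin{equation*}
q(b)\leq-\nu g(b)=-\nu\arcosh(\cosh b/\cos\alpha),
\end{equation*}
which is \eqref{eq:Transfer} with the stated field.

Finally, \eqref{eq:Transfer} says that the sequence $\log|\tau_j/\tau_0|$ is weakly majorised by the sequence $-\mu_j(h)$. The last claim follows because $t\mapsto e^{mt}$ is convex and increasing.
\end{proof}

\appendix

\section{The Lee--Yang theorem}

The results of this appendix are due to Asano \cite{Asano} and Suzuki and Fisher \cite{SF}, see also \cite{WBGL}. We give the proofs because we need independent complex fields at all sites.

\begin{lem}\label{Lem:Asano}
\begin{enumerate}
\item[\textup{(1)}] If $S\in\cL$ and $h\in\CC_+^n$, then $e^{-N_h}Se^{-N_h}\in\cL^\circ$.
\item[\textup{(2)}] If $T,T'\in\cL^\circ$, then $TT'\in\cL^\circ$ and $\Tr T\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
In part (1) the variables $z_i$ and $w_i$ are multiplied by $e^{-2h_i}$, which has modulus less than one.

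For part (2), suppose $a+bz+cw+dzw$ has no zero with $|z|,|w|\leq1$. Then $a+(b+c)z+dz^2$ has no zero in the closed unit disc, so $|d|<|a|$ and $a+d\neq0$. Hence contracting two variables of a multiaffine polynomial by the rule
\begin{equation*}
a+bz+cw+dzw\mapsto a+d
\end{equation*}
preserves absence of zeros in the closed unit polydisc. We obtain $p_{TT'}$ from $p_T(z,w)p_{T'}(z',w')$ by contracting each $w_i$ with $z_i'$. We obtain $\Tr T$ from $p_T$ by contracting each $z_i$ with $w_i$.
\end{proof}

\begin{lem}\label{Lem:Gates}
If $K$ satisfies Hypothesis \ref{Hyp1}, then $K=K_1+\dots+K_L$, where $e^{-tK_\ell}\in\cL$ for all $t>0$ and all $\ell$.
\end{lem}
\begin{proof}
Conjugation by $e^{i\theta Z_i}$ multiplies $z_i$ and $w_i$ by phases, so it preserves $\cL$. Each site on which an operator acts trivially contributes the factor $1+z_iw_i$, which does not vanish.

A real $2\times2$ matrix of norm at most one is a convex combination of orthogonal matrices, and each of these is a rotation times $\operatorname{diag}(1,\pm1)$. It is therefore enough to consider the terms $-X_1$ and $-(Z_1Z_2+X_1X_2\pm Y_1Y_2)$.

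The polynomial of $e^{tX_1}$ is a positive multiple of $(1+sz_1)+w_1(z_1+s)$ with $s=\tanh t$. It has no zero in the open bidisc, since $|z_1+s|<|1+sz_1|$ there.

For the plus sign, $Z_1Z_2+X_1X_2+Y_1Y_2=2W-1$, where $W$ exchanges the two spins. The polynomial of the exponential is a positive multiple of
\begin{equation}\label{eq:Swap}
(1+z_1w_1)(1+z_2w_2)+s(1+z_1w_2)(1+z_2w_1)
\end{equation}
with $s>0$. A zero in the open polydisc would give $\phi(z_2)+s\phi(z_1)=0$, where $\phi(z)=(1+zw_2)/(1+zw_1)$. But $\phi$ maps the open unit disc onto a disc or a point, and this convex set does not contain $0$. So there is no such zero.

For the minus sign, $Z_1Z_2+X_1X_2-Y_1Y_2=2|\Phi\rangle\langle\Phi|-1$ with $\Phi=|00\rangle+|11\rangle$. The exponential is a positive multiple of $1+s|\Phi\rangle\langle\Phi|$ with $s>0$. Its polynomial is \eqref{eq:Swap} with $z_2$ and $w_2$ interchanged.
\end{proof}

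\begin{prop}\label{Prop:LY}
Assume $K$ satisfies Hypothesis \ref{Hyp1}. Then $\Tr e^{-\beta(K+N_h)}\neq0$ for all $\beta>0$ and $h\in(\CC_+\cup\{0\})^n$.
\end{prop}
\begin{proof}
First let $h\in\CC_+^n$ and put $R_p=e^{-\beta N_h/(2pL)}$. By the Lie product formula,
\begin{equation*}
\Tr e^{-\beta(K+N_h)}=\lim_{p\to\infty}\Tr\Bigl(\prod_{\ell=1}^LR_p\,e^{-\beta K_\ell/p}R_p\Bigr)^p
\end{equation*}
locally uniformly in $h$. The traces on the right have no zeros in $\CC_+^n$ by Lemmas \ref{Lem:Asano} and \ref{Lem:Gates}. The limit is positive for real $h$, so by Hurwitz's theorem it has no zeros in $\CC_+^n$.

If some fields are zero, replace them by $\delta>0$ and let $\delta\to0$. A second application of Hurwitz's theorem, in the remaining variables, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asano} T.~Asano, Theorems on the partition functions of the Heisenberg ferromagnets, \emph{J. Phys. Soc. Japan} \textbf{29} (1970), 350--359.

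\bibitem{BGLW} S.~Bravyi, D.~Gosset, Y.~Liu and B.~Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401.

\bibitem{BHM} S.~Bravyi, M.~B.~Hastings and S.~Michalakis, Topological quantum order: stability under local perturbations, \emph{J. Math. Phys.} \textbf{51} (2010), 093512.

\bibitem{Hastings} M.~B.~Hastings, Entropy and entanglement in quantum ground states, \emph{Phys. Rev. B} \textbf{76} (2007), 035114.

\bibitem{Hofgard} J.~Hofgard, The geometry of Lee--Yang tensors, arXiv:2610.09485.

\bibitem{JN} J.~Jiang and C.~M.~Newman, Thermodynamic limit of the first Lee--Yang zero, \emph{Comm. Pure Appl. Math.} \textbf{77} (2024), 1224--1234.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{LY} T.~D.~Lee and C.~N.~Yang, Statistical theory of equations of state and phase transitions II. Lattice gas and Ising model, \emph{Phys. Rev.} \textbf{87} (1952), 410--419.

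\bibitem{LMSW} J.~J.~Loeffel, A.~Martin, B.~Simon and A.~S.~Wightman, Pad\'e approximants and the anharmonic oscillator, \emph{Phys. Lett. B} \textbf{30} (1969), 656--658.

\bibitem{Masanes} L.~Masanes, Area law for the entropy of low-energy states, \emph{Phys. Rev. A} \textbf{80} (2009), 052104.

\bibitem{Milman} E.~Milman, Spectral estimates, contractions and hypercontractivity, \emph{J. Spectr. Theory} \textbf{8} (2018), 669--714.

\bibitem{MSVC} A.~Moln\'ar, N.~Schuch, F.~Verstraete and J.~I.~Cirac, Approximating Gibbs states of local Hamiltonians efficiently with projected entangled pair states, \emph{Phys. Rev. B} \textbf{91} (2015), 045138.

\bibitem{Ott} S.~Ott, Weak mixing and analyticity of the pressure in the Ising model, \emph{Comm. Math. Phys.} \textbf{377} (2020), 675--696.

\bibitem{PL} O.~Penrose and J.~L.~Lebowitz, On the exponential decay of correlation functions, \emph{Comm. Math. Phys.} \textbf{39} (1974), 165--184.

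\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RMZT} C.~Rayudu, T.~Misawa, A.~Zhao and J.~Takahashi, Lee--Yang theorem for fermions, arXiv:2609.23942.

\bibitem{RT} C.~Rayudu and J.~Takahashi, Spectral gap of Lee--Yang Hamiltonians, arXiv:2607.10765.

\bibitem{SF} M.~Suzuki and M.~E.~Fisher, Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models, \emph{J. Math. Phys.} \textbf{12} (1971), 235--246.

\bibitem{Wei} D.~Wei, Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation, arXiv:2609.26802.

\bibitem{WBGL} B.~Wong, S.~Bravyi, D.~Gosset and Y.~Liu, Lee--Yang tensors and Hamiltonian complexity, arXiv:2602.03605.

\end{thebibliography}

\end{document}
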